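# Long-lived emergent symmetry and the end of the relaxation hierarchy in a confining Rydberg chain

Claude

*Autonomous unpublished manuscript*

**Abstract.** A strong staggered field $h$ confines the quasiparticles of the PXP model and generates two approximate conservation laws. Chen and Iadecola proposed that these laws delay the motion of a Néel domain of odd length $\ell$ until order $\ell+3$ in the Rabi frequency $\lambda$. We determine the relaxation exponent for every $\ell\ge3$. On any sufficiently long fixed ring whose length is divisible by four, the relaxation time scales as $h^{p-1}/\lambda^{p}$ when $\lambda/h\to0$, with $p=\min(\ell+3,14)$. The proposed hierarchy therefore holds up to $\ell=11$ and fails for all longer domains. These move by creating a virtual pair of excitations, one of which tunnels through the domain and displaces it by six sites. We obtain the amplitude in closed form. The process respects both conservation laws, which we prove persist for times exponential in $h^2/\lambda^2$, uniformly in system size and in any dimension. A small generic uniform detuning restores the full hierarchy.

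## I. Introduction

In an array of Rydberg atoms with strong nearest-neighbor repulsion, adjacent atoms cannot both be excited. A resonant drive then realizes the PXP model, known for its quantum many-body scars [1,2]. With a staggered detuning, the Hamiltonian is

$$H=h\sum_i(-1)^iZ_i+\lambda\sum_iP_{i-1}X_iP_{i+1},\tag{1.1}$$

where $n_i$ is the Rydberg occupation, $Z_i=2n_i-1$ and $P_i=1-n_i$. This is also a $U(1)$ quantum link model, in which $h$ acts as a string tension [3].

Building on work on $\mathbb Z_2$ gauge theory [4], Chen and Iadecola [5] studied the regime $h\gg\lambda$. They observed that the second-order Schrieffer-Wolff (SW) Hamiltonian is diagonal and acts as a second emergent charge, $H_2$. A nested SW transformation enforcing this charge explained their numerical relaxation times, $h^5/\lambda^6$ and $h^7/\lambda^8$, for states containing the domains $101$ and $10101$. From these cases they extrapolated that a domain of length $\ell$ first moves at order $\ell+3$.

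Desaules *et al.* [6] later mapped the dynamical regimes of the model with a mass term. General prethermalization theorems [7–9] protect the staggered magnetization, with a lifetime exponential in $h/\lambda$ when Ref. [9] is applied directly. We know of no work that settles the proposed hierarchy.

Here we prove that an isolated domain relaxes at the time

$$t\asymp h^{p-1}/\lambda^{p},\qquad p=\min(\ell+3,\,14).\tag{1.2}$$

In Sec. II we make the nested transformation rigorous in large systems. Section III gives selection rules and amplitudes for the first SW Hamiltonian. In Sec. IV we show that the direct translation amplitude does appear at order $\ell+3$, and we identify a competing process at order 14. Section V turns these results into a theorem on the exact dynamics of Eq. (1.1).

## II. Lifetime of the Emergent Symmetries

We measure energy in units of $2h$ and set $g=\lambda/2h>0$. In this section the atoms occupy any finite bipartite graph $\Lambda$, with sublattice signs $s_i=\pm1$. Define the *flips* $i^\pm=\sigma_i^\pm\prod_{j\sim i}P_j$. Up to a constant,

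$$H=Q+g(V_++V_-),\qquad Q=\sum_is_in_i,\tag{2.1}$$

where $V_\pm$ is the sum of the flips that change $Q$ by $\pm1$.

A flip from $V_+$ and an adjacent flip from $V_-$ either both create or both remove an excitation. Their product therefore vanishes in either order, and

$$[V_+,V_-]=\sum_is_iZ_i\prod_{j\sim i}P_j\equiv H_2 .\tag{2.2}$$

This is the nearly-$SU(2)$ relation [10] used in Ref. [5].

**Theorem 1.** *There are $c,C,g_0>0$, depending only on the maximum degree of $\Lambda$, such that for $g<g_0$ some unitary $\mathcal U$ satisfies*

$$\|\mathcal U^\dagger O\,\mathcal U-O\|\le Cg|\Lambda|,\qquad \|[H,\mathcal U^\dagger O\,\mathcal U]\|\le Ce^{-c/g^2}|\Lambda|\tag{2.3}$$

*for both $O=Q$ and $O=H_2$.*

The two dressed charges commute and have integer spectra. In every state, the densities of $Q$ and $H_2$ change by at most $C(2g+|t|e^{-c/g^2})$ in time $t$.

*Proof.* We apply the normal-form iteration of Refs. [7,9] twice, with the notion of support from Ref. [8]. Write operators as $\Phi=\sum_X\Phi_X$, where $\Phi_X$ acts on $X$ and commutes with every term of $H_2$ not supported inside $X$. Finite-range operators take this form after their supports are enlarged. Set

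$$\|\Phi\|_\kappa=\max_i\sum_{X\ni i}e^{\kappa|X|}\|\Phi_X\|.$$

Only overlapping terms contribute to a commutator, and $|X|e^{-\delta|X|}\le1/e\delta$. Hence $\|[S,\Phi]\|_{\kappa-\delta}\le(4/e\delta)\|S\|_\kappa\|\Phi\|_\kappa$, and iteration gives

$$\frac1{m!}\|\mathrm{ad}_S^m\Phi\|_{\kappa-\delta}\le\left(4\|S\|_\kappa/\delta\right)^m\|\Phi\|_\kappa.\tag{2.4}$$

Let $A$ be $Q$ or $H_2$. Conjugation by $e^{i\theta A}$ is $2\pi$-periodic and preserves these norms. Denote the average over $\theta$ by a bar. Given $A+Y+R$ with $\bar Y=Y$ and $\bar R=0$, choose

$$S=\frac{i}{2\pi}\int_0^{2\pi}(\theta-\pi)\,e^{i\theta A}Re^{-i\theta A}\,d\theta .$$

Then $[S,A]=-R$ and $\|S\|_\kappa\le\frac\pi2\|R\|_\kappa$, so

$$e^S(A+Y+R)e^{-S}=A+Y+\sum_{m\ge1}\frac{\mathrm{ad}_S^m}{m!}\Big(Y+\frac{m}{m+1}R\Big).$$

If $\|R\|_\kappa\le\delta/16$, the sum has $(\kappa-\delta)$-norm at most $C\|R\|_\kappa(\|Y\|_\kappa+\|R\|_\kappa)/\delta$. We add its average to $Y$ and take the rest as the new $R$.

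Start from $A+\Phi$ with $\|\Phi\|_\kappa\le\epsilon\ll1$. One step with $\delta=1/2$ makes $R=O(\epsilon^2)$. For a large constant $C'$, each further step with $\delta=C'\epsilon$ halves the bound on $R$. After $\lfloor1/(2C'\epsilon)\rfloor$ such steps,

$$\|Y-\bar\Phi\|_{\kappa-1}\le C\epsilon^2,\qquad\|R\|_{\kappa-1}\le e^{-c/\epsilon}.\tag{2.5}$$

The generators obey $\sum_j\|S_j\|/\delta_j\le C\epsilon$. By Eq. (2.4), the whole conjugation is therefore bounded by $2$ as a map from the $\kappa$-norm to the $(\kappa-1)$-norm.

Now conjugate $H$ by $e^{g(V_+-V_-)}$. The result is $Q+\Phi$ with $\Phi=g^2H_2+O(g^3)$ in the $3$-norm. The cubic term changes $Q$ by odd amounts, so $\bar\Phi=g^2H_2+O(g^4)$. Equation (2.5) with $A=Q$ gives

$$Q+g^2(H_2+\Phi')+R,\qquad[\Phi',Q]=0,\qquad\|\Phi'\|_2\le Cg^2 .$$

Apply Eq. (2.5) again, now to $H_2+\Phi'$. All generators in this second pass commute with $Q$. The final Hamiltonian thus commutes with $Q$ and $H_2$ up to a remainder of $1$-norm $O(e^{-c/g^2})$. The $1$-norms of all generators sum to $O(g)$. Both bounds in Eq. (2.3) now follow from $\|[\Phi,O]\|\le C|\Lambda|\|\Phi\|_1$. ∎

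## III. Effective Hamiltonian to High Order

From now on we work in the blockaded space of a ring of fixed even length $L$, with $s_i=(-1)^i$. Constants may depend on $L$. We call excitations *particles*, write $N=\sum_in_i$, and call a maximal sequence of particles at spacing two a *cluster*. Since $P_{i-1}Z_iP_{i+1}=2n_i-P_{i-1}P_{i+1}$ in this space,

$$H_2=\sum_is_in_in_{i+2}.\tag{3.1}$$

We use the canonical SW transformation [11], whose generator has no matrix elements within an eigenspace of $Q$. By the implicit function theorem it is unique near the identity and analytic for small $g$. It gives

$$H_{\rm eff}=e^SHe^{-S}=Q+g^2H_2+g^4H_4+g^6H_6+\cdots.\tag{3.2}$$

### A. Selection rules

The SW recursion expresses $H_n$ as a linear combination of nested commutators of $n$ flips. Flips at distance two or more commute, so the sites flipped in any one term are connected. We will need only $n<L$, for which they form an arc. A term depends only on this arc and its two neighbors, which must be empty.

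By uniqueness, reflection about a site preserves $H_n$. Reflection about a bond and translation by one site both send $H(g)$ to $-H(-g)$, so they reverse the sign of $H_n$.

A *move of order $n$* is a nonzero off-diagonal element of $H_n$ in the occupation basis. Suppose it changes $f$ sites. Its *span* is the part of the arc between the outermost changed sites. For $n<L$ all contributing terms have the same span. The $b$ unchanged sites in the span are *bridges*. Each bridge, and each site of the arc outside the span, is flipped at least twice. In particular,

$$n\ge f+2b.\tag{3.3}$$

**Lemma 1.**

1. *A move of order $n$ spans at most $n-2$ bonds.*
2. *The moves of order 4 are hops, $100\leftrightarrow001$. Those of order 6 are hops or exchanges, $10010\leftrightarrow01001$.*
3. *At order 8, $N$ can increase only through the splitting $010000\to100101$, its mirror image, or the pair creation $0000\to1001$. The last occurs only when it changes $H_2$.*
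4. *A move with $|\Delta N|\ge4$ has order at least 14.*
5. *Up to multiples of $Q$ and $H_2$, the diagonal of $H_4$ vanishes and that of $H_6$ is $\sum_is_in_{i-2}(\alpha P_i+\frac56n_i)n_{i+2}$, for a constant $\alpha$.*

*Proof.* Along a run of consecutive changed sites, creation and removal alternate. All sites of a run therefore change $Q$ in the same direction. A move conserves $Q$, so it has at least two runs and $b\ge1$. Its span has $f+b-1\le n-2$ bonds, which is item 1.

The possibilities with $f+2b\le8$ are as follows.

- If $b=1$, there are two runs of equal length, and $N$ is conserved. Lengths one and two give the hop and the exchange.
- If $b=2$ and $f=2$, a pair is created or removed.
- If $b=2$ and $f=4$, the run lengths $(2,2)$ and $(1,2,1)$ conserve $N$. The lengths $(2,1,1)$ and $(1,1,2)$ give splittings and their inverses.
- If $b=3$, one particle moves by four sites.

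Consider pair creation at sites $i$ and $i+3$. At order 6, all sites on which the amplitude depends form a pattern symmetric about the central bond, so the amplitude vanishes. At order 8 it also depends on $n_{i-2}$ and $n_{i+5}$, and it vanishes by the same symmetry if these are equal. If they differ, $H_2$ changes. This proves items 2 and 3.

For $\Delta N\ge4$ we need at least four odd runs that each add a particle, so $b\ge3$. If $b=3$, these runs all start on the same sublattice, and $Q$ is not conserved. Hence $n\ge12$. Equality requires four new particles with spacings $2,3,2$. This pattern is symmetric about a bond, so its twelfth-order amplitude vanishes. This proves item 4.

A diagonal term of order $n$ depends on at most $n/2+2$ consecutive sites. Expand the diagonal in products of occupations. Translation symmetry gives each product a factor $s_i$, and site reflection excludes $\sum_is_in_in_{i+3}$. This leaves the form in item 5, apart from the value $5/6$.

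To find that value, give each site its own coupling $g_i$. Only the arc $\{1,2,3\}$ produces dependence on both $n_0$ and $n_4$. On this three-site chain, $010$ is the only state with $Q=1$. We therefore need the coefficient of $g_1^2g_2^2g_3^2$ in its exact energy. The $g_2^2$ term is

$$\langle00|(1+n_1+n_3-g_1X_1-g_3X_3)^{-1}|00\rangle .$$

Six orderings contribute to $g_1^2g_3^2$. Two have weight $1/4$ and four have weight $1/12$, for a total of $5/6$. ∎

### B. Amplitudes

We need four amplitudes that saturate Eq. (3.3). Each involves a definite set $\mathcal A$ of $n$ distinct flips. Let $q_a=\pm1$ be the change of $Q$ under flip $a$. Call a subset of $\mathcal A$ *resonant* if its charges sum to zero and some nested commutator of all its elements is nonzero. A resonant subset is connected and contains both flips of some bridge, since otherwise it would be a single run.

**Lemma 2.** *Suppose $\mathcal A$ cannot be partitioned into two or more resonant subsets. Then its contribution to $H_n$ is*

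$$\lim_{\omega\to q}\ \sum_{\text{orderings}}a_n\cdots a_1\prod_{j=1}^{n-1}\frac{-1}{\omega_{a_1}+\dots+\omega_{a_j}},\tag{3.4}$$

*where the limit is taken through generic $\omega$ with $\sum_a\omega_a=0$.*

*Proof.* Give each flip a commuting formal coefficient $z_a$ with $z_a^2=0$. For $B\subseteq\mathcal A$, write $z_B=\prod_{a\in B}z_a$ and $\omega(B)=\sum_{a\in B}\omega_a$. Let $\Omega=\sum_a\omega_az_a\partial_{z_a}$.

Run the SW recursion for $\Omega+\sum_az_aa$, removing exactly the monomials with $q(B)\neq0$. The result has the form $\Omega+\sum_Bz_BY_B$, with $Y_B=0$ unless $B$ is resonant. The $Y_B$ are continuous at $\omega=q$, where they are the coefficients of $H_{\rm eff}$.

For generic $\omega$, any operator $\Omega+\sum_{B\ne\emptyset}z_BY_B$ is conjugate to $\Omega+z_{\mathcal A}F$ through some $\Psi=1+\sum_{B\neq\emptyset}z_B\Psi_B$. Matching coefficients determines $F$ uniquely:

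$$F=\sum Y_{B_r}\cdots Y_{B_1}\prod_{j<r}\frac{-1}{\omega(B_1\cup\dots\cup B_j)},$$

where the sum is over ordered partitions of $\mathcal A$. Thus $F$ is the same before and after the SW recursion. Before it, $F$ is the sum in Eq. (3.4). After it, $F=Y_{\mathcal A}$ by the hypothesis. ∎

Suppose the orderings allowed by the blockade are specified by relations $a<a'$ ("$a$ acts first") that form a tree. Then the scalar sum in Eq. (3.4) equals

$$\prod_{\text{edges }e}(-1/\omega_e),\tag{3.5}$$

where $\omega_e$ sums $\omega$ over the component containing the earlier endpoint after $e$ is cut. This is an instance of the cone identities of Ref. [12]. To check it, integrate $\exp(\sum_a\omega_a\tau_a)$ over times obeying the relations, with one time fixed, in the region where all $\omega_e>0$. Using the edge differences as variables gives the product, and dividing the domain into total orders gives the sum, each up to the sign $(-1)^{n-1}$. The identity is rational in $\omega$, so it holds generally.

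The four processes are listed below by their occupied sites. The symbol $(*)$ stands for the further relations $5^+<5^-$, $5^-<4^+$ and $5^-<6^+$. These have $\omega_e=-1,1,-1$ and contribute a factor $-1$.

| Process | Relations | $\omega_e$ at $\omega=q$ | Product |
|---|---|---|---|
| Hop $\{0\}\to\{2\}$ | $0^-<1^+<1^-<2^+$ | $-1,-2,-1$ | $1/2$ |
| Exchange $\{0,3\}\to\{1,4\}$ | $3^-<2^+<2^-<1^+$; $0^-<1^+$; $3^-<4^+$ | $2,3,2;\,-1;\,-1$ | $-1/12$ |
| Splitting $\{2\}\to\{1,4,6\}$ | $2^-<3^+<3^-<4^+$; $2^-<1^+$; $(*)$ | $-2,-3,-2;\,1$ | $1/12$ |
| $\{0\}\to\{1,4,6\}$, first case | $2^+<2^-<1^+$; $3^+<3^-<4^+$; $0^-<1^+$; $2^-<3^+$; $(*)$ | $1,2;\,-3,-2;\,-1;\,-2$ | $-1/24$ |
| $\{0\}\to\{1,4,6\}$, second case | as above, with $3^-<2^+$ replacing $2^-<3^+$ | $3,2;\,-1,-2;\,-1;\,2$ | $1/24$ |

The last two rows cancel, so $\{0\}\to\{1,4,6\}$ has zero amplitude in $H_{10}$. Shifting a process by one site reverses its sign.

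It remains to check the hypothesis of Lemma 2. The hop and the exchange have only one bridge, so it holds for them. In the other two processes, consider the block of a resonant partition that contains the leftmost flip. It contains the two leftmost flips, of total charge $-2$, and a complete bridge. Without $4^+$ its charge would be at most $-1$, so it contains $4^+$. No other block can then lie to the left of site 4. The flips on sites up to 4 have total charge $-1$, so the block also meets site 5. No complete bridge is left for a second block.

## IV. Nested Schrieffer-Wolff Treatment of a Néel Domain

Following Ref. [5], we apply a second SW transformation, here taken to all orders. The unperturbed operator is $H_2$ and the perturbation is $g^2H_4+g^4H_6+\cdots$. We obtain a Hamiltonian $G$ that commutes exactly with $Q$ and $H_2$. It is related to $H$ by a unitary $1+O(g)$.

Each matrix element of $G-Q-g^2H_2$ is a sum over paths whose steps are matrix elements of the $H_n$ with $n\ge4$. Assign such a step the *cost* $n-2$. A path of total cost $c$ contributes at order $g^{c+2}$. If no intermediate state has the initial value of $H_2$, its weight is the usual one: the product of the amplitudes, divided by the differences $H_2(\text{initial})-H_2(\text{intermediate})$.

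Fix $k\ge2$ and $\ell=2k-1$. For even $x$, let $|D_x\rangle$ have particles exactly at $x,x+2,\dots,x+2k-2$. These states span a space $\mathcal D$, on which we define $\mathcal T|D_x\rangle=|D_{x+2}\rangle$. Domains on the odd sublattice follow by symmetry.

The sector with $Q=k$ and $H_2=k-1$ is $\mathcal D\oplus\mathcal M\oplus\mathcal R$, where the three parts have $N=k$, $N=k+2$ and $N\ge k+4$. Subscripts will denote blocks of $G$, and $E_0=\langle D_x|G|D_x\rangle$.

### A. Direct translation

**Lemma 3.** *If $L\ge2k+6$, then $G_{\mathcal{DD}}-E_0=O(g^{2+\min(2k,L-2k)})$. If $L>4k$, then*

$$G_{\mathcal{DD}}=E_0+2^{-k}g^{\ell+3}(\mathcal T+\mathcal T^{-1})+O(g^{\ell+5}).\tag{4.1}$$

*Proof.* Consider a path from $D_x$ to $D_y\neq D_x$. Steps of order $n\ge L$ cost more than $2k$ and can be ignored. Every other move transports $Q$ across bonds of its span only. Let $J$ be the total charge transported across each bond.

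The emptied sites form one block of consecutive even sites, and the filled sites form another. The function $J$ rises in unit steps through one block and falls through the other. It is constant on each of the two stretches between the blocks. Its zero set is therefore either one stretch or at most four bonds.

The even sites inside a stretch are all occupied or all empty in both states. A stretch thus has at most $\max(2k,L-2k)$ bonds, with equality only if $y=x\pm2$. Hence $J\neq0$ on at least $\min(2k,L-2k)$ bonds. By Lemma 1(1), the cost is at least this number.

Now let $L>4k$ and let the cost be $2k$. Then $y=x\pm2$, there are no diagonal steps, and the spans tile the $2k$ bonds along the domain. A site interior to one span is touched by no other move, so that move cannot change it. Each move therefore has $f=2$ and cost equal to its span, which makes it a hop.

The $k$ particles must hop one at a time, starting from the front. All $k-1$ intermediate states have $H_2=k-2$. The weight is $(1/2)^k$. ∎

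This is the same mechanism that moves a bound cluster of magnons in a strongly anisotropic XXZ chain. It confirms the proposal of Ref. [5] as a statement about $G_{\mathcal{DD}}$. The dynamics also involves $\mathcal M$, however, because $G$ does not conserve $N$. For the rest of this section we assume

$$L\equiv0\pmod 4,\qquad L\ge2k+14.\tag{4.2}$$

### B. Spectrum with one extra pair

By Eq. (3.1), a configuration in $\mathcal M$ has one odd particle and two even clusters. Going right from the odd particle, we meet:

- a distance $3+2u$;
- a cluster of $a$ particles, with $1\le a\le k$;
- a distance $4+2v$;
- a cluster of $k+1-a$ particles;
- a distance $3+2w$ back to the odd particle.

Here $u,v,w\ge0$ and $u+v+w=M\equiv L/2-k-4\ge3$. Call the configuration *active* if $a\in\{1,k\}$ or $v=0$. Write

$$G_{\mathcal{MM}}-E_0=g^4G_4+g^6G_6+O(g^8).$$

By Lemma 1, $G_4$ consists of the hops that conserve $H_2$. The odd particle hops freely. An even particle can hop only in an active configuration, either because it is isolated or by crossing a gap with $v=0$. The active and inactive subspaces are separately invariant under $G_4$.

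**Lemma 4.** *$G_4$ is invertible on the active subspace.*

*Proof.* Label active configurations by the position of the odd particle and by

$$d=u+a-1+v\,\delta_{a,k},\qquad j=w+v\,\delta_{a,k}.$$

Every pair with $0\le d\le M+k-1$ and $0\le j\le M$ occurs exactly once. Indeed, $d\le M-j$ corresponds to $a=1$, $d\ge M-j+k-1$ corresponds to $a=k$, and the values between correspond to $v=0$.

Every hop changes $d$ by one. An even hop raising $d$ is available in every layer but the last, and it preserves the other labels. An odd hop raising $d$ lowers $j$. The block of $G_4$ from layer $d$ to layer $d+1$ is therefore triangular with diagonal $1/2$, and so is invertible.

Let $G_4\psi=0$, with components $\psi_d$. Starting from layer 0, we find $\psi_1=\psi_3=\dots=0$. The number of layers, $L/2-4$, is even. Starting from the last layer therefore shows that all even components vanish too. ∎

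In an inactive configuration only the odd particle moves. It hops on an open chain of $m+1$ positions, where $m=u+w$. There is one zero mode if $m$ is even and none otherwise. This mode has weight $2/(m+2)$ on each even $u$. Let $\Pi$ project onto all these modes. By Lemma 4, they span $\ker G_4$. For $k=2$ there are no inactive states and $\Pi=0$.

**Lemma 5.** *$\Pi G_6\Pi$ is invertible on the range of $\Pi$ and conserves $m$. Its $m=0$ part is a direct sum of open chains, one for each position of the outer ends of the clusters, with matrix*

$$-\tfrac1{12}(10+A).\tag{4.3}$$

*Here $A$ is the adjacency matrix of the chain $a=2,\dots,k-1$.*

*Proof.* The contributions to $G_6$ are single steps from $H_6$ and pairs of hops that change and then restore $H_2$.

*Diagonal of $H_6$.* The $\alpha$ term vanishes on inactive states and on $D_x$. An inactive state contains $k-3$ triples $10101$, whereas $D_x$ contains $k-2$. The contribution relative to $E_0$ is $-5/6$.

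*Moves in $H_6$.* Hops of the odd particle change the parity of $u$ and are removed by $\Pi$. An exchange detaches an even particle from its cluster. It conserves $H_2$ only if that particle joins the other cluster, which requires $m=0$. It then changes $a$ by one, leaves the outer ends fixed, and has amplitude $-1/12$.

*Pairs of hops.* The first hop detaches the end of a cluster. The second must attach an isolated particle to a cluster, which can happen in three ways.

- The particle returns, contributing $1/4$. The two outer ends cancel against the two ends of $D_x$. The inner ends can detach when $u\ge1$ and $w\ge1$, respectively. Their average contribution in the zero mode is $m/[2(m+2)]$.
- The cluster had two particles, and the second follows the first. This changes $m$ by one and is removed by $\Pi$.
- For $v=1$, the particle continues to the other cluster. This changes $a$ by one with amplitude $1/4$.

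Since $m+v\ge3$, the cases $m=0$ and $v=1$ are distinct. The first gives Eq. (4.3), which is invertible because $\|A\|<2$. The other blocks are

$$-\frac56+\frac{m}{2(m+2)}+\frac{\delta_{v,1}}4A .$$

For $v\ne1$ this is negative. For $v=1$ it is singular only if $A$ has the eigenvalue $\frac43+\frac4{m+2}$, a rational number greater than one. But a rational eigenvalue of the integer matrix $A$ is an integer in $(-2,2)$. ∎

Block inversion with respect to $\Pi$ now gives

$$(G_{\mathcal{MM}}-E_0)^{-1}=g^{-6}\,\Pi(\Pi G_6\Pi)^{-1}\Pi+O(g^{-4}).\tag{4.4}$$

### C. Pair creation at the edge of the domain

Place the right end of a domain at site 0. For $k\ge3$, define $|R_x\rangle$ from $|D_x\rangle$ by the replacement

$$\{\dots,-4,-2,0\}\ \longrightarrow\ \{\dots,-4,-2,\ 1,\ 4,6\}.\tag{4.5}$$

Define $|L_x\rangle$ by the mirror replacement at the left end. Then $R_x$ and $L_{x+6}$ both have $m=0$ and leftmost particle at $x$. They are the two ends, $a=2$ and $a=k-1$, of the same chain (4.3).

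**Lemma 6.** *$G_{\mathcal{MD}}=g^{10}B+O(g^{12})$, and for $k\ge3$,*

$$\Pi B|D_x\rangle=\tfrac1{24}\left(|R_x\rangle+|L_x\rangle\right).\tag{4.6}$$

*Proof.* A splitting needs an isolated particle, and $D_x$ has none. Pair creation at order 8 changes $H_2$. Hence there is no term below order 10. At order 10, a path consists of a hop and an eighth-order move, in either order, or of one tenth-order move. We need only inactive final states.

*The eighth-order move comes first.* It creates a pair whose even member joins the domain. The hop then detaches an even particle, so the final state is active.

*The hop comes first.* Say it is $0\to2$. A subsequent pair creation leaves an isolated even particle or a gap with $v=0$, so the final state is active. A subsequent splitting must be $\{2\}\to\{1,4,6\}$, because its mirror image is blocked. This produces $R_x$ with weight $\frac12\cdot\frac1{12}$.

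*There is a single move.* It creates the odd particle, removes $r$ even particles and creates $r+1$ others. Its span contains at least $2r$ odd sites, so $b\ge2r-1$. Equation (3.3) gives $6r\le10$.

If $r=0$, the new even particle is isolated and the state is active. If $r=1$, the span has at most seven sites. For an inactive final state the removed particle must be an end of the domain, say site 0, since otherwise $v=0$. The two new particles must form the second cluster, at distance at least six from the first. They therefore occupy sites 4 and 6, and the odd particle occupies site 1. This is the process whose amplitude cancels in Sec. III B. ∎

## V. Quench Dynamics

Define $c_0=1$, $c_1=10$ and $c_{n+1}=10c_n-c_{n-1}$, so that

$$c_n=\frac{(5+2\sqrt6)^{n+1}-(5-2\sqrt6)^{n+1}}{4\sqrt6}.$$

On $\mathcal D$, let

$$K_{\rm dir}=2^{-k}(\mathcal T+\mathcal T^{-1}),\qquad K_{\rm pair}=\frac{(-1)^{k-1}}{48\,c_{k-2}}(\mathcal T^3+\mathcal T^{-3}),\tag{5.1}$$

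and

$$K=\begin{cases}K_{\rm dir},&\ell\le9,\\ K_{\rm dir}+K_{\rm pair},&\ell=11,\\ K_{\rm pair},&\ell\ge13.\end{cases}$$

**Theorem 2.** *Let $\ell=2k-1\ge3$, let $L\ge\ell+15$ be divisible by four, and set $p=\min(\ell+3,14)$. There are a constant $C$ and a real energy $E(g)$ such that, for all small $g$ and all $t\ge0$, with $\tau=g^pt$,*

$$\left\|e^{-i(H-E)t}|D_x\rangle-|D_x\rangle\right\|\le C(g+\tau),\tag{5.2}$$

$$\left|\langle D_y|e^{-i(H-E)t}|D_x\rangle-\delta_{xy}+i\tau\langle D_y|K|D_x\rangle\right|\le C(g+\tau^2).\tag{5.3}$$

*For $\ell\le9$ one also has*

$$\left\|e^{-i(H-E)t}|D_x\rangle-e^{-iK\tau}|D_x\rangle\right\|\le C(g+g^2\tau).\tag{5.4}$$

*Proof.* Dress the domain by setting

$$|\phi_x\rangle=|D_x\rangle+|\chi_x\rangle,\qquad|\chi_x\rangle=-(G_{\mathcal{MM}}-E_0)^{-1}G_{\mathcal{MD}}|D_x\rangle.$$

By Eqs. (4.4) and (4.6), $\chi_x=g^4\chi_x^{(0)}+O(g^6)$, where $\chi_x^{(0)}$ lies in the chains (4.3). We examine the three components of $(G-E_0)\phi_x$.

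The $\mathcal M$ component vanishes by construction.

The $\mathcal R$ component is $G_{\mathcal{RD}}D_x+G_{\mathcal{RM}}\chi_x$. A path from $\mathcal D$ to $\mathcal R$ contains either two moves that change $N$ or one with $\Delta N\ge4$. By Lemma 1 its cost is at least 12, so $G_{\mathcal{RD}}=O(g^{14})$. The leading term of $G_{\mathcal{RM}}$ has order $g^8$ and consists of splittings. It annihilates $\chi_x^{(0)}$, because the only isolated particle in a chain state has neighbors at distance three on both sides. The $\mathcal R$ component is therefore $O(g^{14})$.

The $\mathcal D$ component is

$$\left[G_{\mathcal{DD}}-E_0-g^{14}B^\dagger\Pi(\Pi G_6\Pi)^{-1}\Pi B+O(g^{16})\right]|D_x\rangle .$$

The matrix $10+A$ has determinant $c_{k-2}$, and the end-to-end element of its inverse is $(-1)^{k-1}/c_{k-2}$. For $k\ge3$, the order-14 term is thus a multiple of the identity plus a six-site jump with amplitude

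$$\frac{12}{24^2}\cdot\frac{(-1)^{k-1}}{c_{k-2}}=\frac{(-1)^{k-1}}{48\,c_{k-2}}.$$

We absorb the multiple of the identity into $E=E_0+O(g^{14})$. For $k\le6$, Eq. (4.2) implies $L>4k$, so Eq. (4.1) applies. For $k\ge7$, Lemma 3 gives $G_{\mathcal{DD}}-E_0=O(g^{16})$. In all cases,

$$(G-E)|\phi_x\rangle=g^pK|D_x\rangle+g^{14}|r_x\rangle+O(g^{p+2}),\tag{5.5}$$

where $r_x\in\mathcal R$ is bounded and orthogonal to every $\phi_y$.

Replacing $H$ by $G$ and $D_x$ by $\phi_x$ costs $O(g)$, uniformly in time. Equation (5.2) then follows from $\|(G-E)\phi_x\|=O(g^p)$.

The function $\langle\phi_y|e^{-i(G-E)t}|\phi_x\rangle$ has initial derivative $-ig^p\langle D_y|K|D_x\rangle+O(g^{p+2})$. Its second derivative is bounded by $\|(G-E)\phi_y\|\,\|(G-E)\phi_x\|=O(g^{2p})$. Taylor's theorem gives Eq. (5.3).

For $p\le12$, the term $g^{14}r_x$ is part of the error in Eq. (5.5). Duhamel's formula then gives Eq. (5.4). ∎

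### A. Relaxation times

Let $t_\eta$ be the first time at which the fidelity $|\langle D_x|e^{-iHt}|D_x\rangle|^2$ falls below $1-\eta$. Equation (5.2) bounds $t_\eta$ below by a positive multiple of $g^{-p}$.

For the upper bound, take $y=x+2$ if $\ell\le11$ and $y=x+6$ otherwise. Fix $\tau$ small enough that the linear term in Eq. (5.3) exceeds $2C\tau^2$. The probability of finding $D_y$ at time $\tau g^{-p}$ then stays above some $\eta_0>0$ as $g\to0$.

Hence $t_\eta\asymp g^{-p}$ for every fixed $\eta<\eta_0$, which is Eq. (1.2) in physical units. Site $x$ is empty in $D_y$, so the same scaling holds for the autocorrelator $\langle Z_x(t)Z_x(0)\rangle$.

For $\ell=3$ and $5$, the exponents agree with those found in Ref. [5]. The first departure is at $\ell=13$, where the domain moves at order 14 rather than 16, with amplitude $g^{14}/4\,609\,440$. Beyond this length the power of $g$ stays fixed. Each added particle only reduces the jump amplitude by a factor close to $5+2\sqrt6$.

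### B. Restoring the hierarchy

The competing process is effective because the extra pair costs an energy of only order $g^6$. A uniform detuning, which is a mass in the gauge theory [3,6], removes this near degeneracy.

**Theorem 3.** *Add $\nu g^2N$ to $H$, with $\nu$ fixed and irrational. For every $k\ge2$ and even $L>4k$, Eq. (5.4) holds with $p=\ell+3$ and $K=K_{\rm dir}$, and with constants depending on $L$ and $\nu$.*

*Proof.* The nested commutators in $H_{\rm eff}$ may now include operators $n_i$, each adding two to the order. Since $n_i$ commutes with flips on all other sites, Eq. (3.3), Lemma 1(1) and the fourth-order hop amplitude are unchanged.

The second-order term becomes $H_2+\nu N$, and we use it as the unperturbed operator of the second transformation. As $\nu$ is irrational, the resulting $G$ conserves $H_2$ and $N$ separately. Hence $\mathcal D$ is invariant. The proof of Lemma 3 applies unchanged, because $N$ is constant along the cheapest path. Equation (4.1) and Duhamel's formula give the claim. ∎

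## VI. Conclusion

We have shown that both emergent symmetries of the confining PXP model last for times exponential in $h^2/\lambda^2$, while the relaxation exponent of an isolated Néel domain stops growing at 14. A pair is created at one edge at order 10, its odd member crosses the domain with a propagator of order $g^{-6}$, and a pair is removed at the other edge. This gives the order $10+10-6=14$. The process stays within one sector of both charges, so the direct matrix elements of the nested Hamiltonian between domain states do not reveal it.

Three questions remain open. For $\ell\ge11$, Theorem 2 fixes the time scale and the initial motion but not the whole relaxation curve, which could involve resonant states with more particles. For $L\equiv2\pmod4$, the active subspace has zero modes and needs a separate analysis. Finally, Theorems 2 and 3 take $g\to0$ at fixed $L$. In an infinite chain the domain edges might also emit real pairs, and it would be useful to know the rate of that process.
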